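\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\newcommand{\de}{\partial}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title{Supersymmetric fillings in five-dimensional gauged supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Dirichlet problem at infinity for supersymmetric solutions of five-dimensional minimal gauged supergravity near anti-de Sitter space. A supersymmetric background close to the Einstein cylinder has a filling with timelike Killing field if and only if its CR structure is embeddable. In particular, every supersymmetric three-sphere close to the round one has a smooth gravity dual.
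\end{abstract}

\maketitle

\section{Introduction}
In 2003, Gauntlett and Gutowski found the local form of all supersymmetric solutions of five-dimensional minimal gauged supergravity \cite{GG03}. In the AdS/CFT correspondence, these solutions describe superconformal field theories on curved four-dimensional space-times. A basic problem is to decide which space-times occur as their conformal boundaries. It is the supersymmetric version of the Dirichlet problem for Einstein metrics, which Graham and Lee solved near hyperbolic space \cite{GL91}.

We begin with the equations. The fields are a Lorentzian metric $G$ and a $1$-form $A$, subject to the Einstein-Maxwell-Chern-Simons equations with anti-de Sitter radius $1$. A solution is supersymmetric if it carries a Killing spinor. When the Killing field $\de_y$ of the spinor is timelike, the solution is
\begin{equation}\label{ansatz}
G=-H^{-2}(dy+\omega)^2+Hg,\qquad dA=\tfrac{\sqrt3}{2}\left(d\big(H^{-1}(dy+\omega)\big)-2\eta\right).
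\end{equation}
Here $(B,J,g)$ is a K\"ahler surface with K\"ahler form $X$ and scalar curvature $R<0$, $\omega$ is a real $1$-form on $B$, and
\begin{equation*}
\eta=-\tfrac16\mathrm{Ric}(X),\qquad H=\frac{\eta\wedge X}{X^2}=-\frac{R}{24}.
\end{equation*}
Put $\Box=\frac14\mathrm{tr}_g\nabla^2$. Then \eqref{ansatz} is a supersymmetric solution exactly when
\begin{equation}\label{main equation}
(d\omega)^{1,1}=\Xi(X):=\Big(\Box H+2\frac{\eta^2}{X^2}-3H^2\Big)X+3H\eta.
\end{equation}
This is the result of \cite{GG03} in the form \cite[(2.7)--(2.12)]{CLM16}, with $A$ normalized as in \cite{CM14}.

On the boundary, supersymmetry amounts to the existence of a null conformal Killing field, and the boundary gauge field is then determined by the geometry \cite{CKMTZ14}. Accordingly, a \emph{background} on a closed $3$-manifold $M$ is a Lorentzian metric
\begin{equation*}
\gamma=2\theta\,dy+h\quad\text{on }\R\times M,
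\end{equation*}
where $\theta$ is a contact form on $M$ and $h$ is a symmetric tensor on $M$ which is positive on $D=\ker\theta$. The conformal class of $h|_D$ is a strictly pseudoconvex CR structure on $M$. The basic example is the Einstein cylinder
\begin{equation*}
\gamma_0=-2\vartheta\,dy+g_{S^3},
\end{equation*}
where $\vartheta$ is dual to the unit Hopf field. Every Lorentzian metric near $\gamma_0$ for which $\de_y$ is a null Killing field is a background.

A \emph{filling} of $\gamma$ is a smooth solution of \eqref{main equation} with $H>0$ on the interior $B$ of a compact manifold with boundary $M$, such that in some collar $(0,x_0)\times M$,
\begin{equation}\label{boundary condition}
x^2G\to dx^2+\gamma,\qquad x^3X\to\pm\, dx\wedge\theta,\qquad H\to H_\infty>0,
\end{equation}
after $\gamma$ has been multiplied by a positive function on $M$. Here $T\to T_0$ means that, for some $\epsilon>0$, the components of $(x\de_x)^j(T-T_0)$, $j\leq2$, and all their derivatives along $M$ are $O(x^\epsilon)$. The last two conditions describe the behaviour of the spinor bilinears $X$ and $H^{-1}$ (cf. \cite[Section 5]{CKMTZ14}).

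The known fillings are special. K\"ahler-Einstein bases solve \eqref{main equation} with $d\omega=2X$, and one may add the real part of a holomorphic $1$-form to $\omega$ \cite{GG03}. There are also explicit families with a large symmetry group; see \cite{CLM16,DK23}. For the product of time with a Berger sphere, Cassani and Martelli constructed a filling to first order in the squashing, and numerically beyond that \cite{CM14}. Cassani, Lorenzen and Martelli point out that the dual of a squashed sphere with only $U(1)\times U(1)$ symmetry has not been found \cite[Section 1]{CLM16}. For general product backgrounds, Benetti Genolini, Cassani, Martelli and Sparks obtained a formal expansion at the boundary, and computed the action and charges assuming that a suitable filling exists \cite{BCMS17}.

We give a complete answer near the Einstein cylinder, with no symmetry assumption on $S^3$.

\begin{theorem}\label{Existence Theorem}
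There is a $C^\infty$-neighbourhood $\mathcal U$ of $\gamma_0$ such that a background $\gamma\in\mathcal U$ has a filling if and only if its CR structure is embeddable in some $\C^N$. In that case $(B,J)$ can be taken to be a strictly pseudoconvex domain in $\C^2$ diffeomorphic to the ball, and the gauge potential $A$ has a limit at the boundary.
\end{theorem}

The limit of $A$ is the gauge field of the background (Remark \ref{gauge remark}). The theorem applies to the backgrounds of \cite{CM14,CLM16,BCMS17}.

\begin{corollary}\label{product corollary}
Let $h$ be a Riemannian metric on $S^3$ with a unit Killing field $\xi$. If $(h,\xi)$ is $C^\infty$-close to the round metric and the Hopf field, then $(\R\times S^3,-d\tau^2+h)$ is the conformal boundary of a smooth supersymmetric solution on $\R\times\R^4$.
\end{corollary}

This includes Berger spheres with small squashing, toric metrics with rational or irrational $\xi$, and metrics with a single Killing field. The necessity of embeddability holds without any smallness.

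\begin{theorem}\label{Obstruction Theorem}
If a background on a closed $3$-manifold has a filling, then its CR structure is embeddable.
\end{theorem}

\begin{remark}
Rossi's homogeneous CR structures on $S^3$ are not embeddable \cite{Ro65}, and neither is a generic perturbation of the standard one \cite{BE90}. So there are supersymmetric backgrounds arbitrarily close to $\gamma_0$, even homogeneous ones, which have no filling of any topology. This contrasts with \cite{GL91}. It resembles Biquard's theorem on self-dual fillings of the ball, where the boundary data must also be restricted \cite{Bi02}.
\end{remark}

As a PDE, \eqref{main equation} implies $dd^c\,\Xi(X)=0$, which has order eight in the K\"ahler potential. Its linearization at the Bergman metric is a multiple of
\begin{equation*}
\Box^2(\Box-3)(\Box+1).
\end{equation*}
There are three difficulties. The curvature of $g$ need not tend to a constant at infinity. The continuous spectrum of $-\Box$ starts at $1$, so $\Box+1$ is not invertible on $L^2$. Finally, the scalar equation does not control the boundary value of $\omega$, which is part of $\gamma$.

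We handle the first difficulty with a potential $-k\log r$, where $r$ is a defining function and $k$ is a non-constant function. For the second, we use the explicit Green function of $\Box+1$ and a function space adapted to it. For the third, we add an $L^2$ harmonic $(1,1)$-form to $X$ as a further unknown. It removes the obstruction to solving for $\omega$ with prescribed boundary value.

Sections 2, 3 and 4 contain the boundary, linear and nonlinear estimates. The two theorems and the corollary are deduced in Section 5.

\section{Boundary estimate}
In this section we construct an approximate solution with the prescribed boundary value. Until Section 5.2, $B$ is the unit ball in $\C^2$, $J_0$ is its complex structure, $D=\ker\vartheta$, and
\begin{equation*}
r=1-|z|^2,\qquad t=-\log r,\qquad x=\sqrt r,\qquad d^c=\sqrt{-1}(\dbar-\de).
\end{equation*}
Anti-de Sitter space is given by $X_0=\frac14dd^ct$ and $\omega_0=\frac12d^ct$. Its base is the Bergman metric $g_0$, and $d^cr=-2\vartheta$ on $S^3$.

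Let $V_1,V_2,V_3$ be an $SU(2)$-invariant orthonormal frame of $S^3$, with $V_1$ the Hopf field. Near the boundary, $r\de_r,\ rV_1,\ \sqrt rV_2,\ \sqrt rV_3$ is $g_0$-orthonormal up to bounded factors. Let $\cO(\mu)$ be the Fr\'echet space of smooth tensors on $B$ whose components in this frame are $O(r^\mu)$, together with all their derivatives along $r\de_r$ and $S^3$. We write $\equiv$ for equality modulo $\cO(\frac54)$. A $1$-form which is smooth on $\ov B$ lies in $\cO(\frac12)$, and $rt\cdot\cO(\frac12)\equiv0$.

Throughout Sections 2 and 4, $\gamma$ is a background with $\ker\theta=D$, and $\Phi:\ov B\to\C^2$ is a smooth embedding whose restriction to $S^3$ is CR for $\gamma$. We assume that $(\gamma,\Phi)$ is $C^\infty$-close to $(\gamma_0,\mathrm{id})$, and we use the complex structure $J=\Phi^*J_0$. Since $J$ preserves $D$, it lies in $\cO(0)$ and is close to $J_0$ there.

In the coordinates $\Phi$, we identify the form $\frac{\sqrt{-1}}2T_{i\ov j}\,d\Phi^i\wedge d\ov\Phi{}^j$ with the Hermitian form $(T_{i\ov j})$, and we denote the symmetric tensor $T_{i\ov j}\,d\Phi^id\ov\Phi{}^j$ by $\mathrm{Re}\,T$. Thus $\frac14dd^cu$ is identified with $\de\dbar u=(u_{i\ov j})$. For a K\"ahler form $X$, put $w=\frac13\log\det(X_{i\ov j})$. Then $\eta=\frac14dd^cw$, and we take
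\begin{equation*}
A=\tfrac{\sqrt3}2\left(H^{-1}(dy+\omega)-\tfrac12d^cw\right).
\end{equation*}

\begin{proposition}\label{Boundary estimate}
There are a positive function $k\in C^\infty(\ov B)$, a K\"ahler form $X_*\in\cO(0)$ and a $1$-form $\omega_*\in\cO(0)$ with the following properties.
\begin{enumerate}
\item For every $b\in C^\infty(\ov B)$, the pair
\begin{equation}\label{approximate pair}
X_*+\tfrac14dd^c(br),\qquad \omega_*-\tfrac1{2k^2}d^c(br)
\end{equation}
satisfies \eqref{boundary condition}, and its gauge potential has a limit.
\item Let $\mathcal L$ be the linearization of $\Xi$ at $X_*$, and put
\begin{equation*}
E_*=\Xi(X_*)-(d\omega_*)^{1,1},\qquad T\phi=\mathcal L(\tfrac14dd^c\phi)+\big(d(\tfrac1{2k^2}d^c\phi)\big)^{1,1}.
\end{equation*}
Then $E_*$ and $Tr$ lie in $\cO(\frac54)$.
\item In the spaces indicated, $k$, $X_*$, $E_*$ and $Tr$ depend continuously on $(\gamma,\Phi)$. At $(\gamma_0,\mathrm{id})$ we have $k=1$, $X_*=X_0$ and $E_*=0$.
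\end{enumerate}
\end{proposition}

We need two lemmas. By the Levi metric we mean $\mathrm{Re}(-\de\dbar r)|_D$.

\begin{lemma}\label{expansion lemma}
Let $k\in C^\infty(\ov B)$ be close to $1$, and let $X=\frac14dd^c(kt)$. There are a function $c$ and a symmetric tensor $h_k$ on $S^3$, with $h_k|_D$ equal to the Levi metric, such that the following holds. If $\alpha$ is a smooth $1$-form on $\ov B$ with $d\alpha=c\,dd^cr$ on $D$, and $\omega=\frac12Hd^cw+\alpha$, then $(d\omega)^{1,1}\equiv\Xi(X)$ and
\begin{equation*}
H\to\tfrac1k,\qquad x^3X\to\tfrac k2\,dx\wedge d^cr,\qquad x^2G\to dx^2+k\,d^cr\,(dy+\alpha)+h_k.
\end{equation*}
Moreover, $A\to\frac{\sqrt3}2k(dy+\alpha)$.
\end{lemma}

\begin{proof}
Near the boundary, choose smooth local $(1,0)$ vector fields $W,Z$ with
\begin{equation*}
Wr=1,\qquad Zr=0,\qquad \de\dbar r(W,\ov Z)=0,\qquad \de\dbar r(Z,\ov Z)=-1.
\end{equation*}
Put $N=\frac12(W+\ov W)$, $l=-\de\dbar r(W,\ov W)$ and $Lf=\de\dbar f(Z,\ov Z)$. The frame $e_0=rW$, $e_1=\sqrt rZ$ defines the same spaces $\cO(\mu)$. For a Hermitian form $S$, write $[S]=(S(e_0,\ov e_0),S(e_0,\ov e_1),S(e_1,\ov e_1))$. For real $f_0,f_1\in C^\infty(\ov B)$, differentiation gives
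\begin{equation}\label{ddbar formula}
[\de\dbar(f_0+f_1t)]\equiv\left(f_1+r(lf_1-2Nf_1),\ -\sqrt r\,\ov Zf_1,\ f_1+r(tLf_1+Lf_0)\right).
\end{equation}

In $r^3\det(X_{i\ov j})$, the only non-smooth term which is not in $\cO(\frac54)$ comes from $rtLk$. Hence $w\equiv t+w_0+\frac p3rt$, where $w_0$ is smooth and $p=Lk/k$. We now replace $r$ by $re^{-f}$, where $f=w_0-\frac p3rw_0$, and redefine $t,W,Z$ accordingly. This changes $pr$ only by $O(r^2)$. Until \eqref{metric expansion} we use the new defining function, so that
\begin{equation*}
X=\de\dbar(kt+u_0),\qquad w\equiv t+\tfrac p3rt,
\end{equation*}
with $u_0$ smooth. Put
\begin{equation*}
q=\frac{Lu_0}k,\qquad\kappa=\frac{Nk}k,\qquad\lambda=\frac{Zk}k,\qquad n=\kappa-\frac q2+|\lambda|^2.
\end{equation*}
By \eqref{ddbar formula},
\begin{equation*}
\begin{split}
[X]&\equiv k\left(1+r(l-2\kappa),\ -\sqrt r\,\ov\lambda,\ 1+r(pt+q)\right),\\
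[\eta]&\equiv\left(1+r(l-\tfrac p3),\ 0,\ 1+\tfrac p3r(1-t)\right).
\end{split}
\end{equation*}
Since $H=\frac12\mathrm{tr}_X\eta$, we get
\begin{equation}\label{H expansion}
kH\equiv1+r(n-\tfrac23pt),
\end{equation}
and therefore
\begin{equation}\label{term 1}
[\eta-HX]\equiv\left(r(2\kappa-n-\tfrac p3+\tfrac23pt),\ \sqrt r\,\ov\lambda,\ r(\tfrac p3-q-n-\tfrac23pt)\right).
\end{equation}
In particular, $\eta^2/X^2-H^2=(\eta-HX)^2/X^2\equiv-r|\lambda|^2/k^2$. Applying \eqref{ddbar formula} to $H$ and using $kL(1/k)=2|\lambda|^2-p$, we find $k^2\Box H\equiv r(2|\lambda|^2-p-n+\frac23pt)$. Thus
\begin{equation}\label{term 2}
k^2\Big(\Box H+2\frac{\eta^2}{X^2}-2H^2\Big)\equiv r(-p-n+\tfrac23pt).
\end{equation}
The form $\frac12(dH\wedge d^cw)^{1,1}$ is $S=\de H\otimes\dbar w+\de w\otimes\dbar H$. By \eqref{H expansion},
\begin{equation}\label{term 3}
k[S]\equiv\left(2r(\kappa-n-\tfrac23p+\tfrac23pt),\ \sqrt r\,\ov\lambda,\ 0\right).
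\end{equation}
Now
\begin{equation*}
\Xi(X)-\big(d(\tfrac12Hd^cw)\big)^{1,1}=\Big(\Box H+2\frac{\eta^2}{X^2}-2H^2\Big)X+H(\eta-HX)-S.
\end{equation*}
When we substitute \eqref{term 1}, \eqref{term 2} and \eqref{term 3}, the first two components and all terms containing $t$ cancel. What remains is
\begin{equation*}
\left(0,\ 0,\ -\tfrac{2r}k(\tfrac p3+\kappa+|\lambda|^2)\right).
\end{equation*}
If $d\alpha=c\,dd^cr$ on $D$, then $[(d\alpha)^{1,1}]\equiv(0,0,-4cr)$. This determines $c$.

For the metric, put $\mathcal A=H^{-1}(dy+\alpha)$. Then $A=\frac{\sqrt3}2\mathcal A$ and
\begin{equation*}
G=\tfrac14dw^2-d^cw\,\mathcal A-\mathcal A^2+\mathrm{Re}(HX-\de w\otimes\dbar w).
\end{equation*}
Since $e_0w\equiv-1+\frac p3r(t-1)$, the logarithms cancel once more in the first component:
\begin{equation}\label{metric expansion}
[HX-\de w\otimes\dbar w]\equiv\left(r(l-2\kappa+n-\tfrac23p),\ -\sqrt r\,\ov\lambda,\ 1+O(rt)\right).
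\end{equation}
So $r\,\mathrm{Re}(HX-\de w\otimes\dbar w)$ has a limit $h_k$ on $S^3$, equal to the Levi metric on $D$. This statement does not depend on the defining function, and we return to the original one, rescaling $c$. We have $x\,dw\to-2dx$, $r\,d^cw\to-d^cr$ and $\mathcal A\to k(dy+\alpha)$, which gives the limit of $x^2G$. The limit of $x^3X$ follows from $X=\frac k4dd^ct+\cO(\frac12)$.
\end{proof}

Next we record the linearization of $\Xi$ at a K\"ahler-Einstein metric, where $\eta=HX$ and $H$ is constant. Let $\dot X=\frac14dd^c\phi+\chi$, with $\chi$ a closed primitive $(1,1)$-form. Then
\begin{equation}\label{linearization 1}
\dot w=\tfrac13\Box\phi,\qquad\dot H=\tfrac12\Box(\dot w-H\phi),
\end{equation}
and the variation of $\eta^2/X^2$ is $2H\dot H$. Hence
\begin{equation}\label{linearization 2}
\dot\Xi=\big((\Box+H)\dot H\big)X+\tfrac14dd^c(3H\dot w-H^2\phi)-H^2\chi.
\end{equation}

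\begin{lemma}\label{variation lemma}
Let $X=\frac k4dd^ct+\cO(\frac12)$ be a K\"ahler form, and let $\omega=\frac1{2k}d^ct+\cO(\frac12)$. For $a,b\in C^\infty(\ov B)$, put $\phi=(at+b)r$ and
\begin{equation*}
\tilde X=X+\tfrac14dd^c\phi,\qquad\tilde\omega=\omega-\tfrac1{2k^2}d^c\phi.
\end{equation*}
Then near the boundary the change in $\Xi(X)-(d\omega)^{1,1}$ lies in $\cO(\frac54)$, and so does its linear part in $\phi$. Moreover, $\tilde H-H\to0$, $x^3(\tilde X-X)\to0$, and
\begin{equation*}
x^2(\tilde G-G)\to\frac a{4k}(d^cr)^2,\qquad\tilde A-A\to\frac a{2\sqrt3\,k}\,d^cr.
\end{equation*}
\end{lemma}

\begin{proof}
Terms quadratic in $\phi$, and terms linear in $\phi$ with coefficients in $\cO(\frac12)$, are $\equiv0$. We have $\eta=X/k+\cO(\frac12)$, and $dk,da,db\in\cO(\frac12)$. So we may treat $k,a,b$ as constants and use \eqref{linearization 1}, \eqref{linearization 2} with $H=1/k$. Let a prime denote $d/dt$. Then
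\begin{equation*}
\phi'+\phi=ar,\qquad\phi''+2\phi'+\phi=0,\qquad dd^c\phi\equiv\phi'dd^ct+\phi''dt\wedge d^ct.
\end{equation*}
Thus $k\Box\phi\equiv\phi''+2\phi'=-\phi$, and
\begin{equation*}
\dot w\equiv-\frac\phi{3k},\qquad\dot H\equiv\frac{2\phi}{3k^2},\qquad\dot\Xi\equiv-\frac1{2k^2}dd^c\phi.
\end{equation*}
This proves the assertions on $\Xi$, $H$ and $X$.

Recall that $dd^ct=dt\wedge d^ct-r^{-1}dd^cr$. Modulo $\cO(\frac54)$, the tensor $\tilde G-G$ is a combination of $(d^ct)^2$, $dt^2$, $r^{-1}\mathrm{Re}\,\de\dbar r$, $dy\,d^ct$ and $dy^2$, with coefficients $O(rt)$. After multiplication by $x^2$, only the first has a non-zero limit. Its coefficient is
\begin{equation*}
\frac1{4k}\Big(\frac23\phi+\phi'+\phi''\Big)+\frac1{4k}\Big(\frac43\phi+2\phi'\Big)=\frac{ar}{4k},
\end{equation*}
where the two terms come from $Hg$ and from $-H^{-2}\omega^2$. In the same way, $\tilde A-A\equiv-\frac{\sqrt3}2\cdot\frac{\phi+\phi'}{3k}\,d^ct$.
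\end{proof}

\begin{proof}[Proof of Proposition \ref{Boundary estimate}]
We extend functions and forms from $S^3$ to $\ov B$ by fixed continuous linear operators, with $1$ extended by $1$. Rescale $\gamma$ so that $h|_D$ is the Levi metric, and define $k$ by $2\theta=k\,d^cr$ on $S^3$. Since $h-h_k$ vanishes on $D$, it equals $k\,d^cr\,\alpha_1$ for a $1$-form $\alpha_1$. As $dd^cr$ is non-zero on $D$, there is a unique function $c_1$ such that $\alpha=\alpha_1+c_1d^cr$ satisfies $d\alpha=c\,dd^cr$ on $D$. The pair in Lemma \ref{expansion lemma} then has boundary metric $\gamma+kc_1(d^cr)^2$.

Let $(X_*,\omega_*)$ be its modification by Lemma \ref{variation lemma} with $a=-4k^2c_1$ and $b=0$. Its boundary metric is $\gamma$, and $E_*\equiv0$. A second application of Lemma \ref{variation lemma}, with $a=0$, gives (1) and $Tr\equiv0$.

Near the boundary, the frame components of $X_*$, $E_*$ and $Tr$ are smooth functions of the point of $S^3$, of $\sqrt r$ and of $rt$, and these functions depend continuously on $(\gamma,\Phi)$. All the remainders above are Taylor remainders in $(\sqrt r,rt)$. This gives the continuity in (3). At $(\gamma_0,\mathrm{id})$ we have $k=1$, $w=t$, $\alpha=0$ and $a=0$.
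\end{proof}

\section{Linear estimate}
In this section $\Box$ is the operator of $g_0$, and $\Delta_H=dd^*+d^*d$. We use the weighted H\"older spaces $C^m_s=r^sC^{m,1/2}(B,g_0)$. For $s>1$, let $\cX^m$ be the Banach space
\begin{equation*}
\cX^m=\{rv~|~v\in L^\infty,\ dv\in C^{m-1}_{s-1}\}\subset C^m_1.
\end{equation*}

\begin{proposition}\label{Linear estimate}
There is $s\in(1,\frac54)$ such that, for all $m\geq0$,
\begin{enumerate}
\item the operators $\Box$ and $\Box-3$ on functions, $\Delta_H$ on $1$-forms and $\Delta_H+1$ on $2$-forms are isomorphisms $C^{m+2}_s\to C^m_s$;
\item $\Box+1:\cX^{m+2}\to C^m_s$ is an isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $d$ be the distance of $g_0$. Its volume form is $dV=r^{-3}d\zeta$, and
\begin{equation*}
\varrho(z,\zeta):=\frac{r(z)r(\zeta)}{|1-\langle z,\zeta\rangle|^2}=\frac1{\cosh^2d(z,\zeta)}.
\end{equation*}
We use the Forelli-Rudin estimate \cite[Proposition 1.4.10]{Ru80}: for $a>-1$,
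\begin{equation}\label{FR}
\int_B\frac{r(\zeta)^a\,d\zeta}{|1-\langle z,\zeta\rangle|^{3+a+c}}\leq
\begin{cases}Cr(z)^{-c}&\text{if }c>0,\\ C&\text{if }c<0.\end{cases}
\end{equation}
In particular,
\begin{equation}\label{kernel bound}
\int_B\varrho(z,\zeta)^\beta\,r(\zeta)^s\,dV\leq Cr(z)^s\qquad\text{for }1<s<\beta.
\end{equation}

(1) We follow the Green kernel method of \cite{Bi00}. Each operator is a multiple of a self-adjoint operator $P=\nabla^*\nabla+(\text{parallel endomorphism})$ with $P\geq\lambda>0$ on $L^2$. For functions and $1$-forms this is the theorem of Donnelly and Fefferman \cite{DF83}. Let $K$ be the kernel of $P^{-1}$. By invariance, $|K|$ depends only on $d$, and it is $O(d^{-2})$ near the diagonal.

Fix the pole. If $\psi$ is bounded, Lipschitz and zero near the pole, integration by parts gives $\lambda\int\psi^2|K|^2\leq\int|d\psi|^2|K|^2$. Take $\psi=e^{\delta\min(d,j)}$ for $d\geq1$, where $0<\delta<\sqrt\lambda$, and let $j\to\infty$. We see that $e^{\delta d}K$ is square integrable on $\{d\geq1\}$. The sphere of radius $\rho\geq1$ has area comparable to $e^{4\rho}$. Hence the integral of the radial function $|K|^2$ over $[\rho-1,\rho+1]$ is $O(e^{-(4+2\delta)\rho})$, and so is its integral over a unit ball at distance $\rho$. The interior estimate gives $|K|\leq C\varrho^{1+\delta/2}$ for $d\geq1$.

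Fix $1<s<\min(1+\frac\delta2,\frac54)$. Surjectivity follows from \eqref{kernel bound} and the Schauder estimate. Injectivity holds because $C^2_s\subset L^2$.

(2) A direct computation gives
\begin{equation}\label{powers}
(\Box+1)r^\mu=(\mu-1)^2r^\mu-\mu^2r^{\mu+1}.
\end{equation}
So $(\Box+1)r=-r^2$, and the operator is bounded. Differentiating in $\mu$, we get
\begin{equation*}
(\Box+1)\big(r(t+3)\big)=-r^2(t+1)<0.
\end{equation*}
If $\phi$ is in the kernel, then $\phi/(r(t+3))$ tends to $0$ at the boundary, and it vanishes by the maximum principle.

Summing \eqref{powers} over $\mu=1,2,\dots$ shows that $\Box+1$ annihilates $r/(1-r)$ away from the origin. Therefore a constant multiple of
\begin{equation*}
\frac1{\sinh^2d}=\varrho+\frac{\varrho^2}{1-\varrho}
\end{equation*}
is a fundamental solution. Apply it to $F\in C^m_s$, and call the result $rv$. The second kernel and its gradient are integrable near the diagonal and $O(\varrho^2)$ away from it. By \eqref{kernel bound}, its contribution to $rv$ is $O(r^s)$, with its gradient. The contribution of the first kernel to $v$ is a multiple of
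\begin{equation*}
v_1(z)=\int_B\frac{F(\zeta)\,r(\zeta)^{-2}}{|1-\langle z,\zeta\rangle|^2}\,d\zeta,
\end{equation*}
which is bounded by \eqref{FR}. Since $g_0^{i\ov j}=r(\delta_{ij}-z_i\ov z_j)$,
\begin{equation*}
|d_z\langle z,\zeta\rangle|^2_{g_0}\leq Cr(z)(1-|\langle z,\zeta\rangle|^2)\leq Cr(z)|1-\langle z,\zeta\rangle|.
\end{equation*}
Using \eqref{FR} with $a=s-2$ and $c=\frac32-s$, we get $|dv_1|_{g_0}\leq Cr^{s-1}$. Thus $v$ is bounded and $|dv|_{g_0}\leq Cr^{s-1}$. The remaining bounds follow from the Schauder estimate for $r(v-v(z))$ on the unit ball about $z$.
\end{proof}

We fix this $s$ from now on. Let $g_*$ be a metric close to $g_0$ in $C^{10}_0$. Its operators $\Delta_H$ on $1$-forms and $\Delta_H+1$ on $2$-forms are still isomorphisms for $m\leq4$. For a $2$-form $\Gamma$, let $\Gamma^-$ be its anti-self-dual part with respect to $g_*$, and define
\begin{equation*}
\mathcal B\Gamma=2\Delta_H^{-1}d^*\Gamma^-,\qquad\Pi\Gamma=(\Gamma-d\mathcal B\Gamma)^-.
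\end{equation*}
We use the complex orientation. When $g_*$ is K\"ahler, the anti-self-dual forms are the primitive $(1,1)$-forms.

\begin{lemma}\label{Hodge lemma}
The operators $\mathcal B:C^2_s\to C^3_s$ and $\Pi:C^2_s\to C^6_s$ are bounded and depend smoothly on $g_*$, and $\Pi$ is a projection onto the closed anti-self-dual forms. If $g_*$ is K\"ahler and $\Gamma\in C^2_s$ is a real $(1,1)$-form with $dd^c\Gamma=0$ and $\Pi\Gamma=0$, then $\Gamma=(d\mathcal B\Gamma)^{1,1}$.
\end{lemma}

\begin{proof}
Let $\beta=\mathcal B\Gamma$. The function $d^*\beta$ is harmonic and tends to $0$ at the boundary, so it vanishes. Hence $d^*(d\beta)^-=\frac12d^*d\beta=d^*\Gamma^-$. Thus the anti-self-dual form $\Pi\Gamma$ is coclosed, and therefore closed. Conversely, if $\Gamma$ is closed and anti-self-dual, then $\beta=0$. Since $\Pi=(\Delta_H+1)^{-2}\Pi$, the mapping properties follow.

In the last statement, $\Gamma-(d\beta)^{1,1}$ is a function $f$ times the K\"ahler form. It is $dd^c$-closed, so $f$ is harmonic. As $f\in C^2_s$, we get $f=0$.
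\end{proof}

\section{Nonlinear estimate}
We now correct the approximate solution by terms which do not affect its boundary value.

\begin{proposition}\label{Nonlinear estimate}
If $(\gamma,\Phi)$ is sufficiently close to $(\gamma_0,\mathrm{id})$, then there are $b\in C^\infty(\ov B)$ and a smooth solution $(X,\omega)$ of \eqref{main equation} on $(B,J)$, with $H>0$, whose difference from \eqref{approximate pair} lies in $C^6_s\times C^3_s$. The same holds for all iterated Lie derivatives of this difference along $\mathfrak{su}(2)$.
\end{proposition}

\begin{proof}
Let $\mathcal B$ and $\Pi$ be defined by the metric of $X_*$. For $\phi=rv\in\cX^8$ and a real $2$-form $\chi\in C^2_s$, both small, put
\begin{equation*}
X=X_*+\tfrac14dd^c\phi+\Pi\chi,\qquad E=\Xi(X)-\big(d(\omega_*-\tfrac1{2k^2}d^c\phi)\big)^{1,1}.
\end{equation*}
Then $X$ is a K\"ahler form close to $X_0$ in $C^6_0$, so $H>0$. The operator $\Xi$ has order four in $X$, and Taylor's formula gives
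\begin{equation}\label{Taylor}
E=E_*+T\phi+\mathcal L\Pi\chi+Q(\tfrac14dd^c\phi+\Pi\chi),
\end{equation}
where $Q$ is a smooth map from a neighbourhood of $0$ in $C^6_1$ to $C^2_2$, vanishing to second order at $0$. By the Leibniz rule,
\begin{equation}\label{Leibniz}
T(rv)=v\,Tr+T'(dv),
\end{equation}
where $T'$ has order five and coefficients in $\cO(1)$. It follows from Proposition \ref{Boundary estimate} (2) that $E\in C^2_s$. We solve
\begin{equation}\label{system}
\mathcal N(\phi,\chi):=\big(dd^cE,\ \chi-\Pi\chi-\Pi E\big)=0\qquad\text{in }C^0_s\times C^2_s.
\end{equation}

Regard
\begin{equation*}
\mathbf p=(J,X_*,k,E_*,Tr)\in(C^{10}_0)^3\times(C^2_s)^2
\end{equation*}
as a parameter. The operators $\mathcal L$, $Q$ and $T'$ are given by universal smooth expressions in $J,X_*,k$ and their covariant derivatives. Together with \eqref{Taylor}, \eqref{Leibniz} and Lemma \ref{Hodge lemma}, these expressions define $\mathcal N$ as a smooth $SU(2)$-equivariant function of $(\phi,\chi,\mathbf p)$, for all $\mathbf p$ near the value $\mathbf p_0$ of anti-de Sitter space.

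At $\mathbf p_0$ we have $\mathcal N(0,0)=0$. By \eqref{linearization 1} and \eqref{linearization 2}, $\mathcal L\Pi\chi=-\Pi\chi$ and
\begin{equation*}
T\phi=\tfrac16\big(\Box(\Box-3)(\Box+1)\phi\big)X_0+\tfrac14dd^c(\Box+1)\phi.
\end{equation*}
So the differential of $\mathcal N$ at $(0,0)$ is
\begin{equation*}
(\phi,\chi)\mapsto\Big(\tfrac13\big(\Box^2(\Box-3)(\Box+1)\phi\big)X_0^2,\ \chi-\Pi T\phi\Big).
\end{equation*}
It is triangular, and it is invertible by Proposition \ref{Linear estimate}. The implicit function theorem gives a unique small solution of \eqref{system} for $\mathbf p$ near $\mathbf p_0$, depending smoothly on $\mathbf p$. By Proposition \ref{Boundary estimate} (3), this covers our data.

Applying $\Pi$ to the second equation in \eqref{system}, we get $\Pi E=0$. Lemma \ref{Hodge lemma} now gives $E=(d\mathcal BE)^{1,1}$. Hence $X$ and
\begin{equation*}
\omega=\omega_*-\tfrac1{2k^2}d^c\phi+\mathcal BE
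\end{equation*}
solve \eqref{main equation}. The form $\Pi\chi$ is harmonic, hence smooth in $B$. The function $\phi\in C^{8,1/2}_{\mathrm{loc}}$ solves $dd^c\,\Xi(X)=0$. The principal part of the linearization of this equation is a multiple of the fourth power of the Laplacian of $X$. By elliptic regularity, $\phi$ is smooth in $B$, and then so is $\omega$.

For the derivatives along $S^3$ we use a parameter argument of the kind introduced in \cite{An90}. The entries of $\mathbf p$ lie in $\cO(0)$ or $\cO(\frac54)$, so $U\mapsto U^*\mathbf p$ is smooth on $SU(2)$. By uniqueness, the solution for $U^*\mathbf p$ is $U^*(\phi,\chi)$. Thus all iterated Lie derivatives of $\phi$, $\Pi\chi$ and $\mathcal BE$ along $\mathfrak{su}(2)$ lie in $\cX^8$, $C^6_s$ and $C^3_s$ respectively.

In particular, $r\de_rv=O(r^{s-1})$ with all derivatives along $S^3$. So $v$ has a smooth boundary value $b$, which we extend smoothly to $\ov B$, and $v-b=O(r^{s-1})$. Since $db\in\cO(\frac12)$, the function $\phi-br$ and its Lie derivatives lie in $C^8_s$. This completes the proof.
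\end{proof}

\section{Proofs of Theorem \ref{Existence Theorem} and Theorem \ref{Obstruction Theorem}}

\subsection{Existence}
The ``only if'' part of Theorem \ref{Existence Theorem} is a case of Theorem \ref{Obstruction Theorem}. For the other part we use Lempert's stability theorem \cite{Le92,Le94}: given $m$ and $\delta>0$, every embeddable CR structure on $(S^3,D)$ which is sufficiently $C^\infty$-close to the standard one has a smooth CR embedding into $\C^2$ within $\delta$ of the inclusion in $C^m$.

\begin{proof}[Proof of Theorem \ref{Existence Theorem}]
Let $\gamma$ be close to $\gamma_0$, with embeddable CR structure. By Gray's theorem, after a diffeomorphism close to the identity we have $\ker\theta=D$. Lempert's embedding extends to an embedding $\Phi$ of $\ov B$ close to the identity. Let $(X,\omega)$ be the solution in Proposition \ref{Nonlinear estimate}.

Its fields $G$, $A$ and $H$ differ from those of \eqref{approximate pair} by $O(r^s)$ in the norm of $dy^2+g_0$. The same holds after two derivatives along $r\de_r$ and any number along $S^3$. In the coordinates $(x,S^3)$, a $g_0$-unit covector has components $O(x^{-2})$. Hence $x^2G$, $x^3X$, $H$ and $A$ change by $O(x^{2s-2})$. Since $s>1$, Proposition \ref{Boundary estimate} (1) shows that $(X,\omega)$ is a filling of $\gamma$ and that $A$ has a limit.
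\end{proof}

\begin{proof}[Proof of Corollary \ref{product corollary}]
The map $(y,z)\mapsto(y,\exp(-y\xi)z)$ pulls $-d\tau^2+h$ back to $-2h(\xi,\cdot)\,dy+h$, which is a background close to $\gamma_0$. Its CR structure is preserved by the Reeb field $\xi$, so it underlies a Sasakian structure. Compact Sasakian manifolds are CR embeddable \cite{MY07}, and Theorem \ref{Existence Theorem} applies.
\end{proof}

\begin{remark}\label{gauge remark}
Up to normalization, the limit of $A$ is the gauge field attached to $\gamma$ in \cite{CKMTZ14}. Indeed, by \cite{GG03} the charged bilinear of the Killing spinor is, up to a constant and conjugation, $\Omega=e^{3w/2}d\Phi^1\wedge d\Phi^2$. The Killing spinor equation implies the charged twistor equation up to a term linear in $dA$. By conformal invariance, $x^3\Omega$ satisfies the charged conformal Killing-Yano equation of $x^2G$ up to $O(x|dA|)=O(x^\epsilon)$. The $g$-gradient of $t$ has Euclidean length $O(r)$, so the contraction of $x^3\Omega$ with the unit normal of a level set of $x$ is $O(x)$. The second fundamental form of that level set is $O(x^{\epsilon-1})$. By the Gauss formula, the equation therefore passes to the boundary. The limit of $x^3\Omega$ is a nowhere vanishing null $2$-form annihilated by $\de_y$, and its conformal Killing-Yano equation determines the gauge field \cite[Sections 3.4 and 3.5]{CKMTZ14}.

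For example, for the Berger sphere $h=g_{S^3}+a\vartheta^2$, Lemma \ref{variation lemma} gives $-a\vartheta/\sqrt3$ as the spatial part of the limit of $A$. This agrees with \cite[(3.7)]{CM14}, where $v^2=1+a$ and $\sigma_3=-2\vartheta$.
\end{remark}

\subsection{Obstruction}
We use two facts. The boundary of a compact strictly pseudoconvex complex manifold is embeddable (see \cite{Ko86}). On a closed co-oriented contact $3$-manifold, the embeddable deformations of an embeddable CR structure form a $C^\infty$-closed set \cite[Corollary 1]{Ep12}.

\begin{proof}[Proof of Theorem \ref{Obstruction Theorem}]
Let $M_x$ be the level sets of $x$, identified with $M$. All limits below are in $C^\infty(M)$ as $x\to0$. Write $X=dx\wedge\sigma_x+X_x$, where $\sigma_x$ and $X_x$ are forms on $M$. By \eqref{boundary condition}, $x^3\sigma_x\to\sigma:=\pm\theta$. Since $dX=0$, we have $\de_xX_x=d\sigma_x$, and integration gives
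\begin{equation}\label{limit 1}
x^2X_x\to-\tfrac12d\sigma.
\end{equation}
By \eqref{ansatz}, $g^{-1}=HG^{-1}$ on $T^*B$. On forms annihilating $\de_y$, the inverse of $\gamma$ is the inverse $h_D^{-1}\in S^2D$ of $h|_D$. Hence
\begin{equation}\label{limit 2}
x^{-2}g^{-1}\to H_\infty\big(\de_x\otimes\de_x+h_D^{-1}\big).
\end{equation}
In particular, $\nu=\nabla x/|\nabla x|^2$ tends to $\de_x$.

The form $d^cx=\iota_{\nabla x}X$ restricts on $M_x$ to a positive multiple of $\tilde\sigma_x=x^3\iota_\nu X|_{M_x}$, and $\tilde\sigma_x\to\sigma$. So the complex tangent planes $D_x=\ker\tilde\sigma_x$ converge to $D$. On $D_x$, the form $-dd^cx$ is a positive multiple of $-d\tilde\sigma_x$. By \eqref{limit 1}, it is a positive multiple of $X$ when $x$ is small. Thus $M_x$ bounds a compact strictly pseudoconvex domain in $B$, and it is embeddable.

For $V\in D_x$, the form $\iota_VX$ equals $\iota_VX_x$ on $TM$ and vanishes on $\nu$. Since $JV=(x^{-2}g^{-1})(x^2\iota_VX)$, it follows from \eqref{limit 1} and \eqref{limit 2} that $J|_{D_x}$ converges to
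\begin{equation*}
V\mapsto-\tfrac12H_\infty\,h_D^{-1}(\iota_Vd\sigma).
\end{equation*}
This endomorphism of $D$ has square $-1$ and is skew for $h|_D$. So it is the CR structure of $\gamma$, up to conjugation. By Gray's theorem, diffeomorphisms tending to the identity carry $D_x$ to $D$. The CR structure of $\gamma$ is therefore a $C^\infty$-limit of embeddable structures on $(M,D)$, and it is embeddable by \cite{Ep12}.
\end{proof}

Our existence theorem needs the background to be close to $\gamma_0$. The numerical results of Cassani and Martelli \cite{CM14} indicate that this can be dropped for Berger spheres.

\begin{conjecture}[cf. \cite{CM14}]
The product of time with any Berger sphere has a filling on $\R\times\R^4$.
\end{conjecture}

\begin{remark}
Theorem \ref{Obstruction Theorem} concerns solutions whose supersymmetric Killing field is timelike throughout the interior. It makes no assertion about solutions in which this field becomes null, such as black holes.
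\end{remark}

\begin{thebibliography}{99}

\bibitem{An90} S. Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{115} (1990), 91--107.

\bibitem{BCMS17} P. Benetti Genolini, D. Cassani, D. Martelli and J. Sparks, \emph{Holographic renormalization and supersymmetry}, JHEP \textbf{02} (2017), 132, arXiv:1612.06761.

\bibitem{Bi00} O. Biquard, \emph{M\'etriques d'Einstein asymptotiquement sym\'etriques}, Ast\'erisque \textbf{265} (2000).

\bibitem{Bi02} O. Biquard, \emph{M\'etriques autoduales sur la boule}, Invent. Math. \textbf{148} (2002), 545--607.

\bibitem{BE90} D. Burns and C. L. Epstein, \emph{Embeddability for three-dimensional CR-manifolds}, J. Amer. Math. Soc. \textbf{3} (1990), 809--841.

\bibitem{CKMTZ14} D. Cassani, C. Klare, D. Martelli, A. Tomasiello and A. Zaffaroni, \emph{Supersymmetry in Lorentzian curved spaces and holography}, Comm. Math. Phys. \textbf{327} (2014), 577--602, arXiv:1207.2181.

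\bibitem{CLM16} D. Cassani, J. Lorenzen and D. Martelli, \emph{Comments on supersymmetric solutions of minimal gauged supergravity in five dimensions}, Class. Quantum Grav. \textbf{33} (2016), 115013, arXiv:1510.01380.

\bibitem{CM14} D. Cassani and D. Martelli, \emph{The gravity dual of supersymmetric gauge theories on a squashed $S^1\times S^3$}, JHEP \textbf{08} (2014), 044, arXiv:1402.2278.

\bibitem{DF83} H. Donnelly and C. Fefferman, \emph{$L^2$-cohomology and index theorem for the Bergman metric}, Ann. of Math. \textbf{118} (1983), 593--618.

\bibitem{DK23} T. Durgut and H. K. Kunduri, \emph{Supersymmetric asymptotically locally AdS$_5$ gravitational solitons}, arXiv:2307.02466.

\bibitem{Ep12} C. L. Epstein, \emph{Subelliptic $\mathrm{Spin}_{\C}$ Dirac operators, IV. Proof of the relative index conjecture}, arXiv:1203.5456.

\bibitem{GG03} J. P. Gauntlett and J. B. Gutowski, \emph{All supersymmetric solutions of minimal gauged supergravity in five dimensions}, Phys. Rev. D \textbf{68} (2003), 105009, arXiv:hep-th/0304064.

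\bibitem{GL91} C. R. Graham and J. M. Lee, \emph{Einstein metrics with prescribed conformal infinity on the ball}, Adv. Math. \textbf{87} (1991), 186--225.

\bibitem{Ko86} J. J. Kohn, \emph{The range of the tangential Cauchy-Riemann operator}, Duke Math. J. \textbf{53} (1986), 525--545.

\bibitem{Le92} L. Lempert, \emph{On three-dimensional Cauchy-Riemann manifolds}, J. Amer. Math. Soc. \textbf{5} (1992), 923--969.

\bibitem{Le94} L. Lempert, \emph{Embeddings of three dimensional Cauchy-Riemann manifolds}, Math. Ann. \textbf{300} (1994), 1--15.

\bibitem{MY07} G. Marinescu and N. Yeganefar, \emph{Embeddability of some strongly pseudoconvex CR manifolds}, Trans. Amer. Math. Soc. \textbf{359} (2007), 4757--4771.

\bibitem{Ro65} H. Rossi, \emph{Attaching analytic spaces to an analytic space along a pseudoconcave boundary}, Proc. Conf. Complex Analysis (Minneapolis, 1964), Springer, 1965, 242--256.

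\bibitem{Ru80} W. Rudin, \emph{Function Theory in the Unit Ball of $\C^n$}, Springer, 1980.

\end{thebibliography}

\end{document}
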